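# Semi-annihilating boosted dark matter without a resonance in a radiative neutrino mass model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semi-annihilation in the Galaxy, $\psi\psi\to\overline\psi\nu$, produces dark matter fast enough to make xenon nuclei recoil. The existing radiative neutrino mass model for this signal is within reach of DARWIN for masses of 20–50 MeV. It relies on a resonance tuned to 0.1% and on an almost vanishing $(m_\nu)_{ee}$. We construct a renormalizable model that needs neither. A charge conjugation symmetry of the dark sector makes the coupling of dark matter to a dark photon axial, which suppresses halo scattering and annihilation into electrons but leaves the boosted signal large. With a thermal cross section and the same detection criterion, the accessible range becomes 20–125 MeV, and the rate can reach about ten events per tonne-year. Both neutrino mass orderings are allowed.

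## 1 Introduction

Thermal freeze-out does not require dark matter to disappear in pairs. If the stabilizing symmetry is $\mathbb Z_3$, the abundance can be set by semi-annihilation [1]. The same reaction operates today and is a source of boosted dark matter [2]. For $\psi\psi\to\overline\psi\nu$, the Galactic signal in xenon was computed model-independently in Ref. [3], and the cosmological contribution was added in Ref. [4].

To our knowledge, the only complete model shown to make this signal detectable is that of Fujiwara and Toma [5]. They extended the $\mathbb Z_3$ two-loop neutrino mass model [6,7] by a light scalar that mixes with the Higgs boson. Kaon decays limit this mixing, so the scattering is weak and the flux has to be enhanced. They found that DARWIN is sensitive for $20\lesssim m_\psi/\mathrm{MeV}\lesssim50$ when a scalar mass lies within $\mathcal O(0.1)\%$ of $2m_\psi$. Their analysis also takes $(m_\nu)_{ee}=10^{-5}$ meV, which requires a cancellation and excludes the inverted ordering.

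Here we keep the flux at its thermal value and strengthen the scattering with a dark photon. A vector coupling to the dark photon fails because of the cosmic microwave background (CMB) bound. An axial coupling succeeds, and it can be enforced by a symmetry compatible with semi-annihilation. This removes both tunings and raises the upper end of the mass range to 125 MeV.

Several ingredients are known. The velocity suppression of axial couplings is familiar for Majorana dark matter [8], and velocity-suppressed scattering has been used for boosted dark matter from the Sun [9]. Our dark sector symmetry is $S_3$, which was applied to scalar dark matter in Ref. [10]. Radiative models with a hidden U(1) and semi-annihilation appear in Ref. [11], and neutrinos from semi-annihilating dark pions in Ref. [12].

Section 2 defines the model, Section 3 treats neutrino masses, and Section 4 collects the constraints. Section 5 derives the relic abundance and the signals, and Section 6 concludes. All numbers were evaluated by hand from the formulae given. Effects obtained only by power counting are called estimates.

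## 2 Model with a gauged U(1)$_D$ symmetry

### 2.1 Lagrangian

The fields are listed in Table 1. The three Dirac fermions $N_i$ and the scalars $\eta,\chi$ are those of Ref. [6]. We add two Dirac fermions $\Psi_\pm$ and a scalar $S$. All new fermions are vector-like, so there is no gauge anomaly.

| | $L$ | $N_i$ | $\Psi_\pm$ | $H$ | $\eta$ | $\chi$ | $S$ |
|---|---|---|---|---|---|---|---|
| SU(2)$_L$ | **2** | **1** | **1** | **2** | **2** | **1** | **1** |
| U(1)$_Y$ | −1/2 | 0 | 0 | 1/2 | 1/2 | 0 | 0 |
| U(1)$_D$ | 0 | 0 | ±1 | 0 | 0 | 0 | 1 |
| Lepton number | 1 | 1/3 | 1/3 | 0 | −2/3 | −2/3 | 0 |
| Residual $\mathbb Z_3$ | 0 | 1 | 1 | 0 | 1 | 1 | 0 |

*Table 1: Fields and charges.*

The interactions are

$$
\begin{aligned}
-\mathcal L_{\rm dark}={}&M_i\overline N_iN_i+M_\Psi(\overline\Psi_+\Psi_++\overline\Psi_-\Psi_-)+V_0\\
&+\Big[y_SS^\dagger(\overline N_1P_L\Psi_++\overline\Psi_-P_LN_1)+\tfrac12\chi\overline{N_i^c}(y_{ij}P_L+y_{ij}^*P_R)N_j+\tfrac{\mu_3}{3!}\chi^3+{\rm h.c.}\Big],\\
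-\mathcal L_{\rm portal}={}&y_{\nu i}\,\eta\,\overline N_iP_LL_i+\mu(H^\dagger\eta)\chi^\dagger+{\rm h.c.}
\end{aligned}\tag{1}
$$

Here $V_0$ contains the scalar masses and the phase-independent quartic couplings. The real parameter $\mu_3$ breaks lepton number softly to $\mathbb Z_3$, so there is no Majoron. As in Ref. [5], $y_\nu$ is diagonal. The gauge boson $A'$ has coupling $g$, and kinetic mixing [13] couples it to the electromagnetic current with strength $\epsilon e$.

We require $\mathcal L_{\rm dark}$ to be invariant under

$$
\mathcal C:\qquad N_i\leftrightarrow N_i^c,\qquad \Psi_\pm\leftrightarrow\Psi_\mp^c,\qquad\chi\leftrightarrow\chi^\dagger,\tag{2}
$$

with all other fields, including $A'$, unchanged. Together, $\mathcal C$ and $\mathbb Z_3$ generate $S_3$. Only $\mathcal L_{\rm portal}$ breaks $\mathcal C$, and Section 4.2 quantifies the effect. The symmetries allow further $SN\Psi$ and $\chi\Psi_+\Psi_-$ couplings, which we set to zero for simplicity.

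### 2.2 Mass spectrum

The vacuum has $\langle H^0\rangle=v/\sqrt2$ and $\langle S\rangle=v_S/\sqrt2$. The dark photon mass is $M=gv_S$, and we call the radial mode $s$. The fields $\chi$ and $\eta^0$ mix through an angle $|\alpha|\simeq\mu v/(\sqrt2m_\eta^2)$ into a light state $\varphi$ and a heavy state of mass close to $m_\eta$. We define $\kappa_i=y_{\nu i}\sin\alpha$ and set $\cos\alpha\simeq1$.

Collect the left-handed fermions that mix into

$$
\xi=(N_{1L},\Psi_{+L},\Psi_{-L}),\qquad\zeta=\big((N_{1R})^c,(\Psi_{-R})^c,(\Psi_{+R})^c\big).
$$

Both have the U(1)$_D$ charge matrix $Q={\rm diag}(0,1,-1)$, and $\mathcal C$ exchanges them. The mass term $\zeta^T\mathsf M\xi$ is therefore symmetric:

$$
\mathsf M=\begin{pmatrix}M_1&a&0\\a&0&M_\Psi\\0&M_\Psi&0\end{pmatrix},\qquad a=\frac{y_Sv_S}{\sqrt2}.\tag{3}
$$

A symmetric mass matrix is diagonalized by the same unitary rotation of $\xi$ and $\zeta$. Let $u$ be the direction of the lightest state. The two Weyl components of the corresponding Dirac fermion $\psi$ then have the same diagonal charge $u^\dagger Qu$, so $\psi_L$ and $\psi_R$ have opposite charges. Hence

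$$
\mathcal L\supset A'_\mu\overline\psi\gamma^\mu(g_V+g_A\gamma_5)\psi,\qquad g_V=0,\qquad g_A=-g\,u^\dagger Qu .\tag{4}
$$

This holds for all $\mathcal C$-symmetric masses and couplings, including those we omitted. The fermion $\psi$ is the dark matter, and we write $m$ for its mass.

As a benchmark we take $(M_1,a,M_\Psi)=(3/2,\,2,\,3)\,m$. The lightest eigenvector is $u=(4,-1,-3)/\sqrt{26}$, with eigenvalue $m$. The other eigenvalues are $m_{2,3}=(1\mp\sqrt{217})m/4=-3.43m,\ 3.93m$. We also choose

$$
\begin{gathered}
m_\varphi=4m,\quad M=1.7m,\quad m_s=2.5m,\quad M_2=M_3=2~{\rm GeV},\quad m_\eta=600~{\rm GeV},\\
\epsilon=4\times10^{-4},\quad\sin\alpha=0.05,\quad y_\nu={\rm diag}(0.08,0.4,0.4),
\end{gathered}\tag{5}
$$

with negligible $s$–Higgs mixing. The scalar $\varphi$ thus lies at twice its resonant mass. For this benchmark,

$$
g_A=\frac{4g}{13},\qquad y_S=1.66\,g,\qquad G\equiv\frac{g_A\epsilon e}{M^2}=1.29\times10^{-5}\,\frac{g}{m^2}.\tag{6}
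$$

We impose $g\le0.78$. This keeps $y_S\le1.3$, the value of the corresponding Yukawa coupling in Ref. [5]. The heavier dark states decay promptly, for example by $\psi_{2,3}\to\psi A'$, $s\to\psi\overline\psi$ and $\varphi\to\overline\psi\,\overline\psi$.

The relic abundance will fix $y_{11}$, which we take real. The neutrino masses will fix $\mu_3$ and the other $y_{ij}$. This leaves $m$ and $g$ free.

## 3 Small neutrino masses

Neutrino masses arise from the two-loop diagram of Refs. [6,7]. Each external neutrino turns into $N_i$ and $\eta^0$, the two fermions meet at the $\chi NN$ vertex, and the three scalar lines end on $\mu_3$. We show that the observed masses can be fitted with moderate couplings and without a small $(m_\nu)_{ee}$.

With $X=k^2$, the Euclidean $N_i$ propagator is $-i\gamma\cdot k\,A_i+B_i$, and the $\eta^0$–$\chi$ propagator is $P\sin\alpha$, where

$$
A_i=\sum_a\frac{U_{ia}^2}{X+m_a^2},\qquad B_i=\sum_a\frac{U_{ia}^2m_a}{X+m_a^2},\qquad P=\frac1{X+m_\varphi^2}-\frac1{X+m_\eta^2}.
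$$

Here $U$ is the real orthogonal fermion mixing matrix and $m_a$ are the signed eigenvalues. For loop momenta $k$ and $l$, the fermion line gives $y_{ij}B_iB_j-y_{ij}^*\,k\cdot l\,A_iA_j$. With $Y=l^2$ and $\Sigma=X+Y+m_\varphi^2$, the angular averages of the third scalar propagator are

$$
\Big\langle\frac1{(k-l)^2+m_\varphi^2}\Big\rangle=W\equiv\frac2{\Sigma+\sqrt{\Sigma^2-4XY}},\qquad\Big\langle\frac{k\cdot l}{(k-l)^2+m_\varphi^2}\Big\rangle=\frac{XYW^2}2 .
$$

Up to an unphysical overall sign,

$$
(m_\nu)_{ij}=\frac{\mu_3\kappa_i\kappa_j}{(4\pi)^4}\big(y_{ij}^*I^R_{ij}-y_{ij}I^L_{ij}\big),\tag{7}
$$

$$
\begin{aligned}
I^L_{ij}&=\int dX\,dY\,XY\,P(X)P(Y)\,B_i(X)B_j(Y)\,W,\\
I^R_{ij}&=\frac12\int dX\,dY\,X^2Y^2P(X)P(Y)\,A_i(X)A_j(Y)\,W^2 .
\end{aligned}
$$

To bound $I^L$, use $XP\le1$ and $W\le1/\max(X,Y)$. The last kernel is positive definite, so the Cauchy–Schwarz inequality bounds each pair of mass eigenstates by the equal-mass case:

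$$
|I^L_{ij}|\le2\int_0^\infty\frac{\ln(1+z)}{z(1+z)}\,dz=\frac{\pi^2}3.\tag{8}
$$

The integrand of $I^R$ is positive and decreases with each fermion mass. For a common fermion mass $\bar M$, with $m_\varphi\ll\bar M$ and $r=m_\eta^2/\bar M^2\gg1$,

$$
I^R\simeq\int_0^\infty dz\,\frac r{z+r}\,\frac{r\ln(1+z/r)-\ln(1+z)}{z(1+z)}\simeq\ln r+1-\frac{\pi^2}3.\tag{9}
$$

All fermion masses lie between 20 MeV and 2 GeV, so $9\lesssim I^R_{ij}\lesssim18$. Corrections of order $m_\varphi^2/M_2^2\le1/16$ change the lower end by a few percent. Thus $I^R_{ij}\pm I^L_{ij}\gtrsim5.5$, and Eq. (7) can be solved for ${\rm Re}\,y_{ij}$ and ${\rm Im}\,y_{ij}$ entry by entry.

We use the $ee$ entry to fix $\mu_3$, which does not enter the tree-level semi-annihilation amplitude. Since $W$ is also a positive definite kernel, $I^L_{11}\ge0$. The remaining couplings then obey

$$
|y_{ij}|\lesssim3\,y_{11}\,\frac{\kappa_1^2}{\kappa_i\kappa_j}\left|\frac{(m_\nu)_{ij}}{(m_\nu)_{ee}}\right|.\tag{10}
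$$

Section 5.1 gives $y_{11}\lesssim0.8$, and $\kappa_1/\kappa_{2,3}=0.2$. All $|y_{ij}|$ therefore stay below about 1.5 if the $e\mu$ and $e\tau$ entries are below $3|(m_\nu)_{ee}|$ and the others below $15|(m_\nu)_{ee}|$.

For a negligible lightest neutrino mass, this covers the whole inverted ordering, where $|(m_\nu)_{ee}|\simeq18$–$50$ meV. It also covers the normal ordering with $|(m_\nu)_{ee}|\gtrsim3$ meV, where the two groups of entries are at most 9 and 32 meV.

## 4 Constraints

### 4.1 Dark photon searches

For $m=20$–$125$ MeV we have $M=34$–$213$ MeV. Since $M<2m$, the dark photon decays to $e^+e^-$, with $c\tau\le15~\mu$m. Prompt searches in this mass range do not reach below $\epsilon^2\simeq2\times10^{-7}$ [14], while our value is $1.6\times10^{-7}$. Displaced searches, including the latest FASER analysis, exclude smaller mixings, up to $\epsilon\sim10^{-4}$ at these masses [15].

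Dark matter is produced only through an off-shell $A'$. We estimate the equivalent invisible mixing as $\epsilon g_A/(\sqrt{12}\pi)<10^{-5}$. This is below the NA64 limit for invariant masses above 40 MeV [16].

### 4.2 Cosmic microwave background

Near threshold, annihilation into $n_\ell$ charged lepton species has

$$
\sigma v_{\rm rel}=\frac{n_\ell G^2m^2}{\pi\Delta^2}\left[\frac{g_V^2}{g_A^2}+\frac{v_{\rm rel}^2}6\right],\qquad\Delta=\frac{4m^2}{M^2}-1=0.384 .\tag{11}
$$

Planck requires $f_{\rm eff}\,\sigma v_{\rm rel}/(2m)<3.2\times10^{-28}~{\rm cm^3\,s^{-1}\,GeV^{-1}}$ [17], where the deposition efficiency satisfies $0.4\lesssim f_{\rm eff}\lesssim1$ at these energies [18]. The $p$-wave term is negligible at recombination. With $f_{\rm eff}=1$, the $s$-wave term requires

$$
\left|\frac{g_V}{g_A}\right|G<5.0\times10^{-6}~{\rm GeV^{-2}}\left(\frac{\rm GeV}{n_\ell\,m}\right)^{1/2}.\tag{12}
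$$

Over the couplings used in Section 5, the strongest resulting limit is $|g_V/g_A|<4\times10^{-3}$.

Suppose that $\mathcal C$ holds in $\mathcal L_{\rm dark}$ at a scale $\Lambda$. The $\eta$–$L$ loop renormalizes $N_{1R}$ but not $N_{1L}$. It multiplies the first row of $\mathsf M$ by $1-\delta/2$, where $|\delta|=y_{\nu1}^2\ln(\Lambda^2/m_\eta^2)/16\pi^2$. First-order perturbation theory for $\mathsf M^T\mathsf M$ and $\mathsf M\mathsf M^T$ gives

$$
g_V=\frac{g\delta}2\sum_{a=2,3}(u^TQu_a)(u_a^T\Pi u)\,\frac{m-m_a}{m+m_a},\qquad\Pi={\rm diag}(1,0,0),\tag{13}
$$

where $u_{2,3}$ are the heavy eigenvectors. The parts of $Qu$ and $\Pi u$ orthogonal to $u$ have norms 0.54 and 0.49. The mass ratio is at most 1.82 in magnitude. Hence $|g_V/g_A|\le0.8|\delta|$, which is $5\times10^{-4}$ for $\Lambda=10^3$ TeV.

The larger couplings $y_{\nu2,3}$ enter at two loops through $y_{1j}$. We estimate their leading-logarithm contribution to $|g_V/g_A|$ as at most $3\times10^{-3}(m/125~{\rm MeV})^2$. Equation (12) is therefore satisfied. The nucleosynthesis and $N_{\rm eff}$ bound, $m\gtrsim10$ MeV [19], is also respected.

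### 4.3 Charged lepton flavor violation

The one-loop formula in Ref. [5] gives ${\rm Br}(\mu\to e\gamma)=1.7\times10^{-7}|(y_\nu^\dagger y_\nu)_{e\mu}|^2$, which vanishes for diagonal $y_\nu$. The experimental limit of $1.5\times10^{-13}$ [20] allows $|(y_\nu^\dagger y_\nu)_{e\mu}|<9\times10^{-4}$.

We estimate the two-loop contribution to this quantity as $y_{\nu1}y_{\nu2}|(yy^\dagger)_{12}|/16\pi^2\lesssim10^{-3}(m/125~{\rm MeV})^2$. It approaches the limit only at the largest mass with Eq. (10) saturated. A small off-diagonal $y_\nu$ can offset it there.

### 4.4 Electroweak, collider and meson data

The $T$ parameter and the invisible $Z$ width allow $\sin\alpha$ up to about 0.2 for a nearly degenerate doublet [5].

The invisible Higgs width is $\lambda_{\rm eff}^2v^2/(16\pi m_h)$, with $\lambda_{\rm eff}=\lambda_{H\chi}-2\alpha^2m_\eta^2/v^2=\lambda_{H\chi}-0.030$. Here $\lambda_{H\chi}$ multiplies $|H|^2|\chi|^2$. A branching ratio below 0.107 [21] is obtained for $0.023<\lambda_{H\chi}<0.037$.

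The decay $\eta^\pm\to\mu^\pm N_2$ has a branching ratio of 0.45. The dimuon yield is then less than a tenth of that in the degenerate slepton benchmark excluded up to 700 GeV [22]. We estimate that $m_\eta=600$ GeV is allowed by a factor of several in rate.

Finally, we estimate ${\rm Br}(K\to e\psi\varphi)\lesssim\kappa_1^2m_K^2/(96\pi^2m_\mu^2)\simeq4\times10^{-7}$. The limit on the similar mode $K\to e\nu\nu\overline\nu$ is $6\times10^{-5}$ [23].

### 4.5 Potential stability

Along the light direction, $V\ge m_\varphi^2|\varphi|^2-|\mu_3||\varphi|^3/3+\lambda_\varphi|\varphi|^4$, where $\lambda_\varphi$ is the effective quartic coupling. The $\mathbb Z_3$-symmetric point is the minimum if $\mu_3^2<36\lambda_\varphi m_\varphi^2$. Equation (7) gives $|\mu_3|\lesssim1.7m_\varphi$ even for $m=20$ MeV and $|(m_\nu)_{ee}|=50$ meV. Any $\lambda_\varphi\gtrsim0.1$ suffices.

## 5 Dark matter

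### 5.1 Relic abundance

The couplings responsible for semi-annihilation are

$$
-\mathcal L=\tfrac12y\,\varphi\,\overline{\psi^c}\psi+\kappa\,\varphi\,\overline\psi P_L\nu_e+{\rm h.c.},\qquad y=\tfrac8{13}y_{11},\qquad\kappa=\sqrt{\tfrac8{13}}\,\kappa_1 .
$$

For $\psi(p_1)\psi(p_2)\to\overline\psi(p_3)\nu(k)$, let $q_l=(p_1,p_2,-p_3)$ and let $w_l$ be the three dark matter spinors. For $\{i,j,l\}=\{1,2,3\}$, define

$$
s_l=(q_i+q_j)^2,\qquad D_l=\frac1{m_\varphi^2-s_l},\qquad h_l=(s_l-m^2)(s_l-4m^2).
$$

The amplitude is $\mathcal A=\kappa y\sum_{\rm cyclic}D_l\,(w_i^TCw_j)(\overline u_\nu P_Rw_l)$. We evaluate the traces using $q_i\cdot q_j=s_l/2-m^2$ and $k\cdot q_l=(m^2-s_l)/2$. The square of term $l$ gives $2D_l^2h_l$, and the interference of terms $i$ and $j$ gives $-D_iD_j(h_i+h_j-h_l)$. Therefore

$$
\sum_{\rm spins}|\mathcal A|^2=\kappa^2y^2\sum_lh_l\big[D_l^2+(D_l-D_i)(D_l-D_j)\big].\tag{14}
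$$

The cross section $\sigma v_{\rm rel}$ is the angular average of Eq. (14) times $(s_3-m^2)/[64\pi s_3(s_3-2m^2)]$. Put $s_3=4m^2(1+w)$, so that $s_{1,2}/m^2\simeq-\tfrac12-2w\pm\tfrac32\sqrt w\cos\theta$. Expanding to first order and using $\langle w\rangle=3/(2x)$, with $x=m/T$ [24], we find

$$
\langle\sigma v_{\rm rel}\rangle=(\sigma v)_0\Big(1+\frac bx\Big),\qquad(\sigma v)_0=\frac{81\kappa^2y^2m^2}{256\pi(2m_\varphi^2+m^2)^2},\tag{15}
$$

$$
b=\tfrac19\Big[12\rho^2+12(\rho-1)^2+3+18d(\rho-5)+\tfrac{405}8d^2\Big].\tag{16}
$$

Here $d=m^2D_1$ and $\rho=D_3/D_1$ are evaluated at threshold. The benchmark has $b=2.6$.

As a check, we evaluated the threshold amplitude with explicit spinors for a general vertex $y_LP_L+y_RP_R$. The result is

$$
(\sigma v)_0=\frac{9\kappa^2m^2}{256\pi}\,\Big|(y_L-y_R)D_3+\big(\tfrac12y_L+y_R\big)D_1\Big|^2 .
$$

It reproduces Eq. (15) for $y_L=y_R$, and Eq. (32) of Ref. [5] for $y_R=0$.

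Let $n=n_\psi+n_{\overline\psi}$. The reaction and its conjugate each occur at the rate $\langle\sigma v_{\rm rel}\rangle n^2/8$ per volume, and each removes one particle. The yield obeys

$$
\frac{dY}{dx}=-\frac{\lambda(x)}{x^2}\,Y(Y-Y_{\rm eq}),\qquad\lambda=\lambda_0\Big(1+\frac bx\Big),\qquad\lambda_0=0.264\sqrt{g_*}\,M_{\rm Pl}\,m\,\frac{(\sigma v)_0}4 .
$$

We use $g_*=10.75$ and $Y_{\rm eq}=0.0539\,x^{3/2}e^{-x}[1+15/(8x)]$. The equation is linear in $1/Y$, and its solution is

$$
\frac1{Y_\infty}=\int dx\,\frac\lambda{x^2}\,e^{-\tau(x)},\qquad\tau(x)=\int_x^\infty\frac{\lambda Y_{\rm eq}}{x'^2}\,dx'\simeq0.0539\,\lambda\,\frac{e^{-x}}{\sqrt x}\Big(1+\frac{11}{8x}\Big).\tag{17}
$$

After integration by parts, $1/Y_\infty$ is the average of $\lambda_0[1/x+b/(2x^2)]$ with weight $d(e^{-\tau})$. This weight is nearly a Gumbel distribution of unit scale, located at the point $x_*$ where $\tau=1$. Thus

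$$
\frac1{Y_\infty}\simeq\frac{\lambda_0}{\bar x}\Big(1+\frac b{2\bar x}\Big),\qquad\bar x\simeq x_*+0.5 .
$$

The observed $\Omega h^2=0.12$ corresponds to $mY_\infty=4.37\times10^{-10}$ GeV. Solving $\tau(x_*)=1$ then gives $\bar x\simeq18.4+\ln(m/100~{\rm MeV})$.

The $p$-wave term of Eq. (11) supplies a fraction $f$ of $1/Y_\infty$. Using $\langle v_{\rm rel}^2\rangle=6/x$ and integrating from $\bar x$ gives

$$
f=2.5\times10^9~{\rm GeV}^2\;\frac{n_\ell\,G^2m^2}{\bar x^2}.\tag{18}
$$

We take $n_\ell=1$ for $m\le80$ MeV and $n_\ell=2$ above. Equation (18) overestimates $f$, because the propagator falls above threshold, so it underestimates the signal. We require $f\le1/4$, so that semi-annihilation dominates. The relic condition becomes

$$
(\sigma v)_0=\frac{(1-f)\,\bar x}{1+b/(2\bar x)}\times1.01\times10^{-26}~{\rm cm^3/s}=(1-f)(1.6\text{–}1.8)\times10^{-25}~{\rm cm^3/s}.\tag{19}
$$

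It is met for $y_{11}\simeq0.66\sqrt{1-f}\,(m/100~{\rm MeV})$.

The other number-changing channels are small. Their effective rate coefficients, to be compared with $(\sigma v)_0/4$, are estimated as follows:

- For $\psi\overline\psi\leftrightarrow A'A'$, detailed balance gives $2.8\,e^{-1.4x}g^4/(16\pi m^2)$.
- For $\psi\psi\overline\psi\leftrightarrow\psi A'$, power counting gives $n\,g_A^6/m^5$.
- For $\psi\overline\psi\to\nu\overline\nu$, scalar exchange gives about $\kappa^4m^2/[16\pi(m^2+m_\varphi^2)^2]$.

For all couplings used below, the first is under 10% of $(\sigma v)_0/4$ at $x_*$ and switches off exponentially. The other two are under 1%. Channels involving $s$, $\varphi$ or $\psi_{2,3}$ are suppressed by similar Boltzmann factors or by $\epsilon^2$.

Scattering on electrons of energy $\omega$ has the transport cross section $5G^2\omega^2/(3\pi)$. The resulting momentum relaxation rate, $25G^2T^6/m$, exceeds the Hubble rate by more than $10^3$ at $x_*$. Kinetic equilibrium therefore holds. We expect Eq. (19) to be accurate to about 10%.

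### 5.2 Boosted dark matter

Each semi-annihilation yields one dark particle with energy $E=5m/4$ and momentum $p=3m/4$. We use the halo model of Ref. [3], rescaled for equal $\psi$ and $\overline\psi$ abundances as in Ref. [5]:

$$
\Phi=3.2\times10^{-3}~{\rm cm^{-2}s^{-1}}\left(\frac{100~{\rm MeV}}m\right)^2\frac{(\sigma v)_0}{2\times10^{-26}~{\rm cm^3/s}}\equiv(1-f)\Phi_0 .\tag{20}
$$

The cosmological flux [4] would add to this.

A heavy nucleus couples to the time component of the dark current. At momentum transfer $q$,

$$
\frac12\sum_{\rm spins}|\overline u'\gamma^0\gamma_5u|^2=2(2E^2-p\cdot p'-m^2)=4p^2-q^2 ,
$$

where $p\cdot p'=m^2+q^2/2$ is the product of the four-momenta. A vector current gives $4E^2-q^2$ instead. The forward suppression $p^2/E^2$ is about $10^{-6}$ for halo particles, but only $9/25$ for boosted ones. The cross section is

$$
\sigma_{\rm Xe}=\frac{Z^2G^2}{4\pi}K,\qquad K=\int dq^2\,\Big(1-\frac{q^2}{4p^2}\Big)\frac{F^2(q)}{(1+q^2/M^2)^2}.\tag{21}
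$$

We use the Helm form factor [25], $F=3j_1(qR_1)\,e^{-q^2s_0^2/2}/(qR_1)$, with $R_1=5.83$ fm and $s_0=0.9$ fm. The recoil window of Refs. [3,5] is 3.3–60.5 keV. It corresponds to $8.07\times10^{-4}\le q^2/{\rm GeV}^2\le1.48\times10^{-2}$, subject to $q^2\le4p^2$. The event rate is

$$
R=\frac{1.31\times10^{10}}{\rm tonne\cdot yr}\,(1-f)\,\frac{\Phi_0}{\rm cm^{-2}s^{-1}}\,\frac{G^2K}{\rm GeV^{-2}}.\tag{22}
$$

To compare with Ref. [5], we adopt its detection criterion, which is the XENONnT rate limit of Ref. [3] divided by 270. Equation (A.1) of Ref. [3] sets that limit at

$$
0.37\,\frac{v_c\rho_\odot}{m_{\rm Xe}}\,A^2\Big(\frac{m_{\rm Xe}}{m_p}\Big)^2\times6.1\times10^{-49}~{\rm cm^2/GeV}.
$$

For $v_c=220$ km/s and $\rho_\odot=0.3~{\rm GeV/cm^3}$, this is 63 events per tonne-year. The criterion is therefore

$$
R\ge R_{\rm DARWIN}=0.23~({\rm tonne\cdot yr})^{-1},\tag{23}
$$

or about 47 recoils in 200 tonne-years.

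Table 2 gives our main result. The coupling $g_{\min}$ solves $R=R_{\rm DARWIN}$, and $g_{\max}$ is the largest coupling with $g\le0.78$ and $f\le1/4$.

| $m$ [MeV] | $\bar x$ | $\Phi_0$ [cm$^{-2}$s$^{-1}$] | $K$ [GeV$^2$] | $g_{\min}$ | $g_{\max}$ | $R(g_{\max})$ [(tonne·yr)$^{-1}$] |
|---|---|---|---|---|---|---|
| 20 | 16.8 | 0.63 | $1.4\times10^{-6}$ | 0.15 | 0.26 | 0.6 |
| 25 | 17.0 | 0.41 | $4.4\times10^{-5}$ | 0.049 | 0.33 | 8 |
| 30 | 17.2 | 0.29 | $1.4\times10^{-4}$ | 0.047 | 0.40 | 13 |
| 50 | 17.7 | 0.107 | $8.0\times10^{-4}$ | 0.089 | 0.69 | 10 |
| 80 | 18.2 | 0.043 | $1.85\times10^{-3}$ | 0.24 | 0.78 | 2.3 |
| 100 | 18.4 | 0.028 | $2.3\times10^{-3}$ | 0.42 | 0.78 | 0.7 |
| 125 | 18.6 | 0.018 | $2.7\times10^{-3}$ | 0.76 | 0.78 | 0.24 |

*Table 2: Xenon signal at $m_\varphi=4m$, with the observed relic abundance. The integral $K$ was evaluated by elementary quadrature.*

The interval $[g_{\min},g_{\max}]$ is non-empty, and DARWIN is sensitive to the model, for

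$$
20~{\rm MeV}\lesssim m_\psi\lesssim125~{\rm MeV}.\tag{24}
$$

The lower end is set by kinematics, since no recoil reaches 3.3 keV for $m<m_{\rm th}=19$ MeV. Near the upper end $R(g_{\max})$ falls roughly as $m^{-5}$, so a 10% error in the rate moves the endpoint by 2%.

The result does not depend on a special value of $m_\varphi$. At fixed relic abundance, this mass enters $R$ only through $b$. Equation (16) gives $b=3.4$ at $m_\varphi=3.5m$ and $b=1.7$ in the contact limit, and $R$ changes by less than 5% between them.

At $g=g_{\min}$, the 4.2 tonne-year exposure of LZ [26] contains about one signal recoil before efficiencies, so these points are allowed. Near $g_{\max}$ it contains tens of recoils for $m=25$–$50$ MeV. Existing data should therefore already constrain the upper part of the interval, although we have not recast them.

We estimate the halo cross sections as $G^2m^2v_c^2/\pi<10^{-41}~{\rm cm^2}$ on protons and $\alpha_{\rm em}^2G^2m_e^2/\pi<10^{-42}~{\rm cm^2}$ on electrons. Both are below present sensitivity at these masses. Attenuation in the Earth is negligible, and self-scattering is estimated to be below $10^{-2}~{\rm cm^2/g}$.

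A vector coupling cannot give the same result. Consider a pure vector coupling of strength $G_V$, with the same thermal flux and any $M\ge\sqrt2m$, so that $\Delta^2\le1$. In GeV units, the CMB bound with $f_{\rm eff}\ge0.4$ gives $G_V^2\le4.3\times10^{-10}/m$. We also have $\Phi\le2.8\times10^{-4}m^{-2}~{\rm cm^{-2}s^{-1}}$. Since $F^2\le0.86$ in the window, $K\le0.86\cdot\frac{25}4(m^2-m_{\rm th}^2)$. Hence

$$
R\le8.5\times10^{-3}\,\frac{m^2-m_{\rm th}^2}{m^3}~({\rm tonne\cdot yr})^{-1}\le0.18~({\rm tonne\cdot yr})^{-1},\tag{25}
$$

with the maximum at $m=\sqrt3\,m_{\rm th}$. This is below $R_{\rm DARWIN}$ throughout the mass range.

### 5.3 Monochromatic neutrino signals

The neutrino line has energy $3m/4$ and flux $\Phi$. Half of it is emitted as $\overline\nu_e$, which survives with probability $P_{ee}\simeq0.55$. A self-conjugate particle of mass $3m/4$, annihilating equally into all flavors, gives the same $\overline\nu_e$ flux if its cross section is

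$$
\langle\sigma v\rangle_{\rm equiv}=\frac{27}{64}P_{ee}\,(\sigma v)_0\simeq4\times10^{-26}(1-f)~{\rm cm^3/s}.\tag{26}
$$

Hyper-Kamiokande is projected to reach thermal cross sections for line energies of 20–40 MeV [27]. Masses of 27–53 MeV therefore lie at the edge of its reach. We do not improve on the wider neutrino reach found in Ref. [5], which comes from the resonance.

For $m\simeq29$ MeV, the line falls on the mild Super-Kamiokande excess at 22 MeV. The $2\sigma$ fit of Ref. [28] requires $\mathcal J\langle\sigma v\rangle\ge1.8\times10^{-25}~{\rm cm^3/s}$, where $\mathcal J$ is its normalized halo factor. Equation (26) meets this for the value $\mathcal J\simeq6$ preferred there, but not for the halo of Eq. (20), which has $\mathcal J\simeq1.6$. The denser halo would also raise the rates in Table 2 by a factor of about four.

## 6 Conclusions

We have extended the $\mathbb Z_3$ two-loop neutrino mass model by a dark photon whose coupling to dark matter is axial because of a dark charge conjugation symmetry. Thermal semi-annihilation then gives a xenon signal within reach of DARWIN for masses of 20–125 MeV, with no resonance. The earlier result was 20–50 MeV with a resonance tuned to 0.1%. The cancellation in $(m_\nu)_{ee}$ is also unnecessary, so the inverted ordering and observable neutrinoless double beta decay are allowed.

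Some assumptions remain. As in Ref. [5], $y_\nu$ is chosen diagonal, and the lightness of the scalars relative to the weak scale is not explained. The dark photon must be lighter than $2m_\psi$ so that it decays visibly. It must also be heavier than about $(1.5\text{–}1.7)m_\psi$, depending on $g$, so that annihilation into $A'A'$ stays small. The detection criterion does not model the solar neutrino background, which matters near $m_\psi=20$ MeV in both models.

The benchmark predicts a recoil endpoint at $9m_\psi^2/(8m_{\rm Xe})$, a neutrino line at $3m_\psi/4$, and a dielectron resonance below $2m_\psi$. The kinetic mixing is close to present limits, so forthcoming dark photon searches [29] provide an independent test.
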